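\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\proof}[1]{\par\smallskip\noindent{\em Proof#1}:\ }
\newcommand{\qed}{\ \hfill $\square$\par\medskip}

\title{\bf A short proof that the Noumi--Sano operators are\\
polynomials in the Ruijsenaars operators of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:}\quad
Noumi and Sano showed that their higher-order difference operators
belong to the algebra generated by the Ruijsenaars operators of type $A$.
We give a short proof of this theorem, and of the underlying formula of
Wronski type, for elliptic, trigonometric and rational coefficients at once.
When the products in that formula are taken in the opposite order,
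it follows from the linear dependence of $n$ vectors in a space
of dimension less than $n$.
\par\medskip
{\em Keywords\/}: Ruijsenaars operators, Noumi--Sano operators, Wronski formula
\newline
{\em 2020 Mathematics Subject Classification\/}:\ 81R12; 33D67
\end{quote}

\section{Introduction}

The relativistic integrable system of Ruijsenaars \cite{Ru1987} is defined
by commuting difference operators $D_1,\ldots,D_n$ in $n$ variables.
Noumi and Sano \cite{NS2021} found a second explicit family
$H_0,H_1,H_2,\ldots$ and proved that each $H_l$ is a polynomial in
$D_1,\ldots,D_n$.
The purpose of this note is to prove their theorem by elementary linear algebra.

\par\medskip
As in \cite{NS2021}, the coefficients are built from a nonzero entire
function $[z]$ such that
\begin{equation}\label{eq:three}
[z\pm\alpha][\beta\pm\gamma]+[z\pm\beta][\gamma\pm\alpha]
+[z\pm\gamma][\alpha\pm\beta]=0
\qquad(z,\alpha,\beta,\gamma\in\mathbb{C}),
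\end{equation}
with the abbreviation $[\alpha\pm\beta]=[\alpha+\beta][\alpha-\beta]$.
The basic examples are the Weierstrass sigma function,
$\sin(\pi z/\omega)$ and $z$.
Setting all four variables in \eqref{eq:three} equal to zero gives $[0]=0$,
and setting $\gamma=\alpha$ then shows that $[z]$ is odd.

Fix $\delta,\kappa\in\mathbb{C}$.
For $x=(x_1,\ldots,x_n)$ and $k\in\mathbb{N}=\{0,1,2,\ldots\}$ we write
\begin{equation*}
|x|=x_1+\cdots+x_n,\qquad
\Delta(x)=\prod_{1\le i<j\le n}[x_i-x_j],\qquad
[z]_k=\prod_{m=0}^{k-1}[z+m\delta],
\end{equation*}
and $T_x^{\mu\delta}$ denotes the shift $f(x)\mapsto f(x+\mu\delta)$
for $\mu\in\mathbb{N}^n$.
The {\em Ruijsenaars operators} are
\begin{equation}\label{eq:D}
D_r=\sum_{\substack{I\subseteq\{1,\ldots,n\}\\ |I|=r}}\
\prod_{i\in I,\,j\notin I}\frac{[x_i-x_j+\kappa]}{[x_i-x_j]}\,
\prod_{i\in I}T_{x_i}^{\delta}
=\sum_{\substack{\epsilon\in\{0,1\}^n\\ |\epsilon|=r}}
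\frac{\Delta(x+\epsilon\kappa)}{\Delta(x)}\,T_x^{\epsilon\delta}.
\end{equation}
The two expressions agree because $[z]$ is odd.
In particular $D_0=1$, and $D_r=0$ for $r>n$.
Ruijsenaars' theorem \cite{Ru1987} states that $D_rD_s=D_sD_r$ for all $r,s$,
so the algebra $\mathcal{R}=\mathbb{C}[D_1,\ldots,D_n]$ is commutative.
This is also the starting point of \cite{NS2021}, and it is the only
result that our proof takes from the literature.

The {\em Noumi--Sano operators} are
\begin{equation}\label{eq:H}
H_l=\sum_{\mu\in\mathbb{N}^n,\ |\mu|=l}
\frac{\Delta(x+\mu\delta)}{\Delta(x)}
\prod_{i,j=1}^{n}\frac{[x_i-x_j+\kappa]_{\mu_i}}{[x_i-x_j+\delta]_{\mu_i}}\,
T_x^{\mu\delta}\qquad(l=0,1,2,\ldots).
\end{equation}
For the factors with $i=j$ to be defined one needs $[k\delta]\ne0$ for
$1\le k\le l$, and we assume this whenever $H_l$ occurs.
The parameter $\kappa$ is arbitrary.

\begin{theorem}[{\cite[Theorem 1.1]{NS2021}}]\label{thm:main}
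Every $H_l$ $(l=0,1,2,\ldots)$ lies in
$\mathcal{R}=\mathbb{C}[D_1,\ldots,D_n]$. Consequently
\begin{equation}\label{eq:comm}
D_rH_s=H_sD_r,\qquad H_rH_s=H_sH_r\qquad(r,s=0,1,2,\ldots).
\end{equation}
\end{theorem}

Noumi and Sano deduce this from their formula of Wronski type
\cite[Theorem 1.2]{NS2021},
\begin{equation}\label{eq:DH}
\sum_{r+s=l}(-1)^r[r\kappa+s\delta]\,D_rH_s=0\qquad(l=1,2,\ldots).
\end{equation}
Their proof of \eqref{eq:DH} has two parts.
First, the shifted factorials in $D_rH_s$ are rearranged according to
which indices are moved by $D_r$.
This reduces \eqref{eq:DH} to a functional identity with $2^n$ terms,
recalled in \eqref{eq:source} below.
Second, that identity is proved, either by an induction on residues of
elliptic functions followed by degeneration, or by a limit in a formula
of Kajihara and Noumi \cite{KN2003} derived from the Frobenius determinant.
Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR2022a} extended
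\eqref{eq:DH} to deformed operators by reducing it to the same identity.
In the trigonometric case they also obtained it from kernel identities
and eigenvalues \cite{HLNR2022b}.
A relation of the form \eqref{eq:DH} has recently appeared in work of
Yamazaki on the lens space index \cite[Proposition 6.2]{Ya2026}.

\par\medskip
Both parts of that proof can be avoided by placing $H_s$ on the left.

\begin{theorem}\label{thm:HD}
For $l=1,2,\ldots$ one has
\begin{equation}\label{eq:HD}
\sum_{r+s=l}(-1)^r[r\kappa+s\delta]\,H_sD_r=0.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} follows at once. Indeed, $H_0=1$, and
\eqref{eq:HD} reads
\begin{equation*}
H_l=\sum_{r=1}^{l}(-1)^{r-1}
\frac{[r\kappa+(l-r)\delta]}{[l\delta]}\,H_{l-r}D_r ,
\end{equation*}
so $H_l\in\mathcal{R}$ by induction on $l$.
Since $\mathcal{R}$ is commutative, we obtain \eqref{eq:comm},
and hence also \eqref{eq:DH} in its original order.
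Ruijsenaars' theorem is used only in this last step.

We prove Theorem \ref{thm:HD} in Section 2, directly from \eqref{eq:three}.
The proof uses no residues, limits or determinant evaluations, and it does not
need the classification of the functions $[z]$.
Section 3, on which the proof does not depend, relates the argument to
the earlier ones.

\begin{quote}
{\bf Notes:}\ \
Theorem \ref{thm:main}, the formula \eqref{eq:DH} and the idea of deducing
one from the other are due to Noumi and Sano; only the proof of the formula
is offered as new.
In the elliptic case Lemma \ref{lem:dim} is the classical bound on the
dimension of a space of theta functions of order $n$.
The function $F$ in \eqref{eq:F} is the elliptic Vandermonde product
(see \cite{RS2006}).
Determinants of this kind were used to represent the operators $D_r$ by
Macdonald \cite[Ch.~VI]{Ma1995} in the trigonometric case
and by Hasegawa \cite{Ha1997} in the elliptic case.
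Treating a multiple sum with Vandermonde factors one variable at a time is
also a familiar device; see for instance \cite{Ro2018}.
\end{quote}

\section{The Wronski formula in the opposite order}

\proof{ of Theorem \ref{thm:HD}}
Put
\begin{equation*}
P(z)=\prod_{j=1}^{n}[z-x_j],\qquad
c_i(k)=\prod_{j=1}^{n}\frac{[x_i-x_j+\kappa]_k}{[x_i-x_j+\delta]_k}
\quad(k\ge0),\qquad c_i(-1)=0.
\end{equation*}
Then
\begin{equation}\label{eq:rec}
c_i(k)\,P(x_i+k\delta)=c_i(k-1)\,P\big(x_i+(k-1)\delta+\kappa\big)
\qquad(k\ge0).
\end{equation}
For $k\ge1$ this is the definition of the shifted factorials,
and for $k=0$ it says that $P(x_i)=0$.

When we compose \eqref{eq:H} with \eqref{eq:D}, the numerator
$\Delta(x+\mu\delta)$ of $H_s$ cancels the shifted denominator of $D_r$.
Thus
\begin{equation}\label{eq:product}
H_sD_r=\sum_{|\mu|=s}\ \sum_{|\epsilon|=r}
\frac{\Delta(x+\mu\delta+\epsilon\kappa)}{\Delta(x)}
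\prod_{i=1}^{n}c_i(\mu_i)\ T_x^{(\mu+\epsilon)\delta}.
\end{equation}
Fix $\lambda\in\mathbb{N}^n$ with $|\lambda|=l$ and a generic point $x$, and set
\begin{equation}\label{eq:F}
F(y)=\big[\,|y|-|x|\,\big]\,\Delta(y),\qquad y=(y_1,\ldots,y_n).
\end{equation}
At $y=x+\mu\delta+\epsilon\kappa$ the first factor of $F$ is
$[r\kappa+s\delta]$.
Hence the coefficient of $T_x^{\lambda\delta}$ in \eqref{eq:HD} is
$S/\Delta(x)$, where
\begin{equation}\label{eq:S}
S=\sum_{\epsilon\in\{0,1\}^n}
\Big(\prod_{i=1}^{n}(-1)^{\epsilon_i}c_i(\lambda_i-\epsilon_i)\Big)\,
F\big(x+(\lambda-\epsilon)\delta+\epsilon\kappa\big)
=L_1^{y_1}\cdots L_n^{y_n}F .
\end{equation}
Here $L_i$ is the linear functional on functions of one variable given by
\begin{equation*}
L_if=c_i(\lambda_i)\,f(x_i+\lambda_i\delta)
-c_i(\lambda_i-1)\,f\big(x_i+(\lambda_i-1)\delta+\kappa\big),
\end{equation*}
and the superscript indicates the variable to which it is applied.
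By \eqref{eq:rec}, we have $L_iP=0$ for every $i$.

Let $V$ be the linear span of the products $[z-a_1]\cdots[z-a_n]$ with
$a_1+\cdots+a_n=|x|$. It contains $P$.
It also contains $F$, regarded as a function of any one variable $y_k$:
take $a_j=y_j$ for $j\ne k$ and $a_k=|x|-\sum_{j\ne k}y_j$.
By Lemma \ref{lem:dim} below, $\dim V\le n$.
The $n$ functionals $L_1,\ldots,L_n$ all annihilate the nonzero vector $P$,
so they are linearly dependent on $V$, say
\begin{equation*}
L_k=\sum_{j\ne k}\gamma_jL_j\qquad\mbox{on $V$}.
\end{equation*}
We may therefore replace $L_k^{y_k}$ in \eqref{eq:S} by
$\sum_{j\ne k}\gamma_jL_j^{y_k}$.
In the $j$th of the resulting terms, the same functional $L_j$ is applied to
both $y_j$ and $y_k$.
Since $F$ is antisymmetric in these variables, each term vanishes.
Thus $S=0$.
\qed

It remains to prove the dimension bound.

\begin{lemma}\label{lem:dim}
For $n\ge1$ and $c\in\mathbb{C}$, let $V_n(c)$ be the linear span of the
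functions $[z-a_1]\cdots[z-a_n]$ with $a_1+\cdots+a_n=c$.
Then $\dim V_n(c)\le n$.
\end{lemma}

\proof{}
We use induction on $n$, the case $n=1$ being clear.
For $n\ge2$ it suffices to show that any finite set of such products lies in a
space of dimension at most $n$.
Since $[z]$ has isolated zeros, we can choose $p\in\mathbb{C}$ so that
$[p][p-a_1-\cdots-a_k]\ne0$ for $2\le k\le n$ and for every product in the set.
By induction, $U=[z-p]\,V_{n-1}(c-p)$ has dimension at most $n-1$.

Replacing $(z,\alpha,\beta,\gamma)$ in \eqref{eq:three} by
$(z-m,\,a-m,\,m,\,p-m)$, where $m=(a+b)/2$, gives
\begin{equation}\label{eq:exchange}
[p][p-a-b]\,[z-a][z-b]
=[p-a][p-b]\,[z][z-a-b]-[a][b]\,[z-p][z+p-a-b].
\end{equation}
For a product $f_1=[z-a_1]\cdots[z-a_n]$ in our set, put
\begin{equation*}
f_k=[z]^{k-1}\,[z-a_1-\cdots-a_k]\prod_{j>k}[z-a_j]\qquad(2\le k\le n).
\end{equation*}
Take $a=a_1+\cdots+a_{k-1}$ and $b=a_k$ in \eqref{eq:exchange}, and multiply by
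$[z]^{k-2}\prod_{j>k}[z-a_j]$. This shows that $f_{k-1}\in\mathbb{C}f_k+U$.
Hence $f_1$ lies in $\mathbb{C}\,[z]^{n-1}[z-c]+U$, a space of dimension at
most $n$ which is the same for all products in the set.
\qed

\section{Relations with the earlier proofs}

\begin{remark}\rm
The functional identity \cite[Lemma 2.3]{NS2021}, which underlies the
elliptic proofs in \cite{NS2021} and \cite{HLNR2022a}, states that
\begin{equation}\label{eq:source}
\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{|I|}\,\big[\,|w|-|z|+|I|a\,\big]
\prod_{i\in I,\,j\notin I}\frac{[z_j-z_i+a]}{[z_j-z_i]}
\prod_{i\in I}\prod_{k=1}^{n}\frac{[w_k-z_i]}{[w_k-z_i+a]}=0 .
\end{equation}
We did not use it, but the same linear dependence proves it.
Take $x=w$ in the definitions of $P$, $F$ and $V$, and let
\begin{equation*}
L_if=f(z_i)-\frac{P(z_i)}{P(z_i-a)}\,f(z_i-a)\qquad(i=1,\ldots,n).
\end{equation*}
Again $L_iP=0$, so $L_1^{y_1}\cdots L_n^{y_n}F=0$.
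After division by $-\Delta(z)$ this is \eqref{eq:source}.
\end{remark}

\begin{remark}\rm
The vanishing of $S$ can also be expressed with a determinant.
In the elliptic case, choose a basis $\theta_1=P,\theta_2,\ldots,\theta_n$ of $V$.
The elliptic Vandermonde formula \cite{RS2006} gives
$F(y)=C\det\big(\theta_j(y_i)\big)_{i,j=1}^n$ with $C$ independent of $y$.
Then
\begin{equation*}
S=C\det\big(L_i\theta_j\big)_{i,j=1}^{n},
\end{equation*}
and the first column of this matrix is zero by \eqref{eq:rec}.
This may be compared with \cite[Remark 2.4]{NS2021}, where \eqref{eq:source}
is obtained from the Frobenius determinant by letting an auxiliary
parameter tend to zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HLNR2022a}
M.~Halln\"as, E.~Langmann, M.~Noumi and H.~Rosengren:
Higher order deformed elliptic Ruijsenaars operators,
Comm. Math. Phys. {\bf 392} (2022), 659--689; arXiv:2105.02536.

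\bibitem{HLNR2022b}
M.~Halln\"as, E.~Langmann, M.~Noumi and H.~Rosengren:
From Kajihara's transformation formula to deformed Macdonald--Ruijsenaars
and Noumi--Sano operators,
Selecta Math. (N.S.) {\bf 28} (2022); arXiv:2105.01936.

\bibitem{Ha1997}
K.~Hasegawa:
Ruijsenaars' commuting difference operators as commuting transfer matrices,
Comm. Math. Phys. {\bf 187} (1997), 289--325; arXiv:q-alg/9512029.

\bibitem{KN2003}
Y.~Kajihara and M.~Noumi:
Multiple elliptic hypergeometric series. An approach from the Cauchy determinant,
Indag. Math. (N.S.) {\bf 14} (2003), 395--421.

\bibitem{Ma1995}
I.~G.~Macdonald:
{\em Symmetric Functions and Hall Polynomials}, 2nd edition,
Oxford University Press, 1995.

\bibitem{NS2021}
M.~Noumi and A.~Sano:
An infinite family of higher-order difference operators that commute with
Ruijsenaars operators of type $A$,
Lett. Math. Phys. {\bf 111} (2021); arXiv:2012.03135.

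\bibitem{Ro2018}
H.~Rosengren:
Determinantal elliptic Selberg integrals, arXiv:1803.05186.

\bibitem{RS2006}
H.~Rosengren and M.~Schlosser:
Elliptic determinant evaluations and the Macdonald identities for affine
root systems,
Compos. Math. {\bf 142} (2006), 937--961; arXiv:math/0505213.

\bibitem{Ru1987}
S.~N.~M.~Ruijsenaars:
Complete integrability of relativistic Calogero--Moser systems and elliptic
function identities,
Comm. Math. Phys. {\bf 110} (1987), 191--213.

\bibitem{Ya2026}
M.~Yamazaki:
Surface defects in the $\mathcal{N}=2$ lens space index and elliptic
integrability, arXiv:2610.30849.

\end{thebibliography}

\end{document}
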